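\documentclass[twoside,11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\nn}{\mathbf n}
\newcommand{\cl}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\title{Concentration inequalities for the XY model:\\ a nonlinear infrared bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove concentration inequalities for arbitrary local functions of a spin system with a broken continuous symmetry. For the low-temperature XY model on $\Z^d$, $d\ge3$, every centred $L^p$ norm, $p<\infty$, of a local function is bounded by a constant times the $H^{-1}$ norm of its variations. This norm is optimal, and the tails are Gaussian up to a logarithmic factor. At every temperature, macroscopic deviations have a probability which is exponentially small in the capacity. These results extend the infrared bound from linear functions of the spins to all functions. The proof uses no convexity and no vortex expansion. It rests on a partial order for which the spin waves are monotone and which is reversed by a symmetry of the state.
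\end{abstract}

\section{Introduction}

A concentration inequality bounds the fluctuations of a function $g$ of many random variables using only its variations $\delta_xg$ at the individual sites. For independent variables the theory is classical, see \cite{BLM}. For Gibbs random fields, Gaussian bounds were proved by K\"ulske \cite{Kul} in the Dobrushin regime and by Marton \cite{Mar} under strong mixing. Chazottes, Collet, K\"ulske and Redig \cite{CCKR} introduced a coupling method which also reaches phase coexistence, and obtained moment and stretched-exponential bounds for the low-temperature Ising model. Applications are developed in \cite{CCR}. Recently, finitary codings were used in \cite{CGT} to treat the uniqueness regime of the Ising and Potts models.

All these inequalities measure $g$ by the $\ell^2$ norm of $\delta g$. They therefore imply that the susceptibility is finite, and none of them can hold when a continuous symmetry is broken. In that situation the basic estimate is the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}: a \emph{linear} function of the spins fluctuates no more than in a Gaussian free field. For uniformly convex gradient models, the Brascamp--Lieb inequality \cite{BL} gives such a bound for nonlinear functions as well, but it does not apply to compact spins, which carry vortices. Precise results on correlation functions of the XY and Villain models have been obtained by correlation inequalities and by duality \cite{BFLLS,FS,KK,DW,DW2}. They concern particular observables. To our knowledge, no concentration inequality for general functions was known in a phase with a broken continuous symmetry.

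In this paper we prove one, with the optimal norm. Let $G$ be the Green function of $\Z^d$, $d\ge 3$, and put
\[
\|\delta g\|_G^2=\sum_{x,y}\delta_xg\;G(x-y)\;\delta_yg .
\]
For the plus state of the low-temperature XY model we show that every local function satisfies
\begin{equation}\label{intro}
\Var g\le C\,\|\delta g\|_G^2 .
\end{equation}
The same holds for all moments, and the tails are Gaussian up to a logarithm (Theorem~\ref{low}). At every temperature, including the critical one, the tails are Gaussian for deviations of order $\|\delta g\|_1$ (Theorem~\ref{all}). For a function of a box of side $n$ with variations at most one, this gives a variance $O(n^{d+2})$ at low temperature and, at all temperatures, a probability $\exp(-cn^{d-2})$ for deviations of order $n^d$. In the ordered phase neither order can be improved, and \eqref{intro} is attained up to a constant for every prescribed profile $\delta g$ (Proposition~\ref{opt}).

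Our starting point is the representation of the XY model by two coupled random-cluster models, due to Chayes \cite{Cha}, see also \cite{DF}. It satisfies the FKG inequality, and it was recently used in \cite{DL} to study the disordered phase. We take its two axes at an angle $\pi/4$ from the magnetization. The spin wave is then monotone for the FKG order, and the reflection which fixes the magnetization reverses this order. It follows that every Lipschitz function of the representation is dominated by an odd function of the spins. Odd functions, in turn, are dominated by linear ones. What remains is the effect of large finite clusters. As in \cite{CCKR}, a uniform estimate leads to an exponential inequality, and a non-uniform one leads to moment inequalities. For the latter we prove an infrared bound for rare local events.

Section~2 contains the general inequalities, stated in terms of cluster tails. In Section~3 we estimate these tails, first at arbitrary temperature and then at low temperature, and we prove the lower bounds.

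\section{Main results}

Throughout, $d\ge3$ and $\beta>0$. The letters $C,c$ denote positive constants which depend only on $d$ and $\beta$, unless stated otherwise. On $\Z^d$ we use the sup norm, with balls $B(x,R)$ and $B_R=B(0,R)$. Edges $xy$ are pairs of nearest neighbours.

The spins are unit vectors $S_x=(S^1_x,S^2_x)\in\R^2$. Let
\[
\uu=(1,1)/\sqrt2,\qquad \nn=(1,-1)/\sqrt2 .
\]
For finite $\Lambda\subset\Z^d$, let $\PP_\Lambda$ be the measure under which $S_x=\uu$ outside $\Lambda$ and the spins in $\Lambda$ have density proportional to $\exp(\beta\sum S_x\cdot S_y)$, the sum being over the edges meeting $\Lambda$. By Ginibre's inequality \cite{Gin}, $\PP_\Lambda$ converges as $\Lambda\uparrow\Z^d$ to a Gibbs measure $\PP$, the \emph{plus state}. It is invariant under the automorphisms of $\Z^d$ and under the exchange $\iota$ of the two spin components. Moreover $\E S_x=m\uu$ with $m\ge0$. By rotation invariance, the choice of $\uu$ is no restriction.

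A \emph{local function} is a bounded measurable function of finitely many variables. For a local function $g$ of the spins we put
\[
\delta_xg=\sup\{|g(S)-g(S')|:\ S_y=S'_y\text{ for all }y\ne x\}.
\]
Given a finitely supported $a\ge0$, we say that $g$ is \emph{$a$-Lipschitz} if $|g(S)-g(S')|\le\sum_xa_x|S_x-S'_x|$, with the Euclidean norm on $\R^2$.

The Green function $G$ has Fourier transform $1/\sum_js_{e_j}(q)$, where $s_v(q)=|e^{iq\cdot v}-1|^2$, and $0<G(x)\le C(1+|x|)^{2-d}$. We write $\|f\|_G^2=\sum_{x,y} f_xG(x-y)f_y$, summed over the components if $f$ is vector-valued, and $f^{[R]}_x=\sum_{y\in B(x,R)}f_y$. The norm $\|\cdot\|_G$ is translation invariant and is monotone on non-negative functions. We have
\begin{equation}\label{norm}
\|f^{[R]}\|_G\le(2R+1)^d\|f\|_G,\qquad \|f\|_2^2\le4d\,\|f\|_G^2,\qquad \|\one_{B_n}\|_G^2\le Cn^{d+2}.
\end{equation}

For a random variable $Z$, let $[Z]$ be the least $s\ge 0$ such that $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2s^2/2}$ for all $\lambda\in\R$. This is a seminorm by H\"older's inequality, and $\|Z-\E Z\|_p\le C\sqrt p\,[Z]$. McDiarmid's inequality \cite{BLM} states that $[Z]^2\le\frac14\sum_j c_j^2$ if $Z$ is a function of independent variables with variations $c_j$.

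We need the infrared bound in the following form.

\begin{proposition}\label{GD}
For every finitely supported $t:\Z^d\to\R^2$,
\[
\Big[\sum_xt_x\cdot S_x\Big]\le\beta^{-1/2}\|t\|_G .
\]
In particular $1-m^2\le2G(0)/\beta$.
\end{proposition}

\begin{proof}
Let $\PP_h$ be the plus state in the external field $h\uu$, $h>0$. By Ginibre's inequality, the finite-volume expectations of cosines of integer combinations of the angles from $\uu$ decrease with the volume and increase with $h$. Those of the sines vanish. Hence $\PP_h\to\PP$ as $h\downarrow0$.

For all but countably many $h$ the pressure is differentiable. At such $h$ there is only one translation-invariant Gibbs measure \cite{MMP}. Thus $\PP_h$ is ergodic and is the limit of the measures on even tori. Gaussian domination on the torus \cite{FSS}, which holds for any single-spin distribution on the circle, now gives
\[
\E_h\exp\Big(\sum_x t_x\cdot S_x\Big)\le\exp\big(\|t\|_G^2/2\beta\big)\qquad\text{if }\sum_xt_x=0.
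\]
For general $t$, apply this to $t-(\sum_xt_x)\one_{B_n}/|B_n|$ and let $n\to\infty$, using \eqref{norm} and the ergodic theorem. Then let $h\downarrow0$. The last claim follows from $1-m^2=\Var S_0^1+\Var S_0^2$.
\end{proof}

\subsection{The folded field $X$}

Write $S_x=(\xi^1_x\sin\alpha_x,\ \xi^2_x\cos\alpha_x)$ with $\alpha_x\in[0,\pi/2]$ and $\xi_x^i=\pm1$. Given $S$, let $\omega^i_{xy}\in\{0,1\}$, $i=1,2$, be independent, with
\[
\PP\{\omega^i_{xy}=1\mid S\}=1-\exp\big(-2\beta(S^i_xS^i_y)_+\big).
\]
An edge is \emph{open} for $\omega^i$ if its value is $1$, and \emph{closed} otherwise. The open cluster of $x$ is denoted $\cl^i_x$. The sign $\xi^i$ is constant on it. We keep the symbols $\PP_\Lambda$, $\PP$ for the joint laws of $(S,\omega^1,\omega^2)$, and still have $\PP_\Lambda\to\PP$ weakly. The \emph{folded field} is
\[
X=(\alpha,\omega^1,\omega^2),
\]
ordered by $X\le X'$ if $\alpha\le\alpha'$, $\omega^1\le\omega'^1$ and $\omega^2\ge\omega'^2$. The next proposition is essentially contained in \cite{Cha}.

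\begin{proposition}\label{fkg}
Under $\PP$, any two continuous, local, non-decreasing functions of $X$ have non-negative covariance. Given $X$, the signs of the finite clusters of $\omega^1$ and $\omega^2$ are independent and uniform.
\end{proposition}

\begin{proof}
Under $\PP_\Lambda$ and given $\alpha$, the pairs $(\xi^i,\omega^i)$, $i=1,2$, are independent. Each is the Edwards--Sokal coupling \cite{Gri} of an Ising model with plus boundary condition, with couplings
\[
J^1_{xy}=\beta\sin\alpha_x\sin\alpha_y,\qquad J^2_{xy}=\beta\cos\alpha_x\cos\alpha_y .
\]
The density of $\alpha$ is proportional to the product $Z(J^1)Z(J^2)$ of their partition functions. Write $\partial_x=\partial/\partial\alpha_x$, and let $\xi_e$ be the product of the two signs on the edge $e$. For $x\neq y$,
\[
\partial_x\partial_y\log Z(J^i)=\sum_e\partial_x\partial_yJ^i_e\,\langle\xi^i_e\rangle+\sum_{e,f}\partial_xJ^i_e\,\partial_yJ^i_f\,\langle\xi^i_e;\xi^i_f\rangle\ge0
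\]
by Griffiths' inequalities. So $\alpha$ satisfies the FKG inequality. Wired random-cluster measures satisfy it too, and they increase stochastically with the couplings \cite{Gri}. Hence non-decreasing functions of $X$ are positively correlated given $\alpha$, and their conditional means are non-decreasing in $\alpha$. This proves the first claim for $\PP_\Lambda$, and it passes to the limit.

Consider the map which changes the sign of $S^i$ on $\cl^i_x$ if $\diam\cl^i_x\le k$. It is continuous, fixes $X$, and preserves $\PP_\Lambda$ for large $\Lambda$. It therefore preserves $\PP$. As $x,i,k$ are arbitrary, the second claim follows.
\end{proof}

We use the FKG inequality through the following variant of Newman's covariance inequality \cite{New}. A bar denotes centring.

\begin{lemma}\label{dom}
Let $F,L$ be continuous local functions of a random field satisfying the FKG inequality. Suppose that $L+F$ and $L-F$ are non-decreasing. Then, for every convex $C^1$ function $\Phi$,
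\[
\E\Phi(\bar F)\le\tfrac12\E\Phi(2\bar L)+\tfrac12\E\Phi(-2\bar L).
\]
In particular $[F]\le2[L]$, and $\|\bar F\|_p\le2\|\bar L\|_p$ for $p\ge2$.
\end{lemma}

\begin{proof}
Put $U=L+F$ and $V=L-F$. By convexity and the FKG inequality,
\[
\E\Phi(2\bar L)\ge\E\Phi(\bar U)+\Cov(\Phi'(\bar U),V)\ge\E\Phi(\bar U).
\]
In the same way $\E\Phi(-2\bar L)\ge\E\Phi(-\bar V)$. Since $\bar F=\frac12(\bar U-\bar V)$, convexity gives the claim.
\end{proof}

\begin{lemma}\label{odd}
If $F$ is a $b$-Lipschitz function of the spins and $F\circ\iota=-F$, then $[F]\le2\beta^{-1/2}\|b\|_G$.
\end{lemma}

\begin{proof}
Under $\PP_\Lambda$, condition on $(S_x\cdot\uu)_x$. The signs of the numbers $S_x\cdot\nn$ then form a ferromagnetic Ising model with no field and free boundary condition. It satisfies the FKG inequality. The map $\iota$ reverses all these signs, so $F$ and $M=\sum_x b_xS_x\cdot\nn$ have conditional mean zero.

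Raising the sign at $x$ increases $M$ by $2b_x|S_x\cdot\nn|$ and changes $F$ by at most this amount. Lemma~\ref{dom} and the symmetry of $M$ give $\E_\Lambda e^{\lambda F}\le\E_\Lambda e^{2\lambda M}$. Let $\Lambda\uparrow\Z^d$ and apply Proposition~\ref{GD}.
\end{proof}

The two lemmas fit together because $\iota$ reverses the order on $X$.

\begin{proposition}\label{lip}
Let $b\ge0$ be finitely supported and let $F$ be a local function of $X$. Suppose that $F$ is $b_x$-Lipschitz in each $\alpha_x$, and varies by at most $b_x+b_y$ when one variable $\omega^i_{xy}$ is changed. Then $[F]\le C\|b\|_G$.
\end{proposition}

\begin{proof}
Lemma~\ref{dom} applies with
\[
L=\sum_xb_x\Big(\alpha_x-\frac\pi4\Big)+\sum_{xy}(b_x+b_y)(\omega^1_{xy}-\omega^2_{xy}).
\]
Given $S$ the edge variables are independent, so $[L-\E(L|S)]\le C\|b\|_2$. The map $\iota$ sends $\alpha_x$ to $\pi/2-\alpha_x$ and exchanges the conditional laws of $\omega^1$ and $\omega^2$. Hence $\E(L|S)$ is odd under $\iota$. It is also $Cb^{[1]}$-Lipschitz. Lemma~\ref{odd} and \eqref{norm} complete the proof.
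\end{proof}

\subsection{Uniform cut-off of the clusters: exponential concentration inequality}

We first reduce general local functions to Lipschitz ones.

\begin{lemma}\label{smooth}
For every local function $g$ of the spins there is an $a$-Lipschitz function $\tilde g$ with
\[
\E\tilde g=\E g,\qquad a\le C(\delta g)^{[2]},\qquad [g-\tilde g]\le C\|\delta g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_0$, respectively $\Pi_1$, be the kernel which resamples the spins at even, respectively odd, sites given the others. These are product kernels, so $[F-\Pi_jF]\le\frac12\|\delta F\|_2$. The function $\Pi_0g$ depends only on odd spins, and $\delta(\Pi_0g)\le(\delta g)^{[1]}$.

Put $\tilde g=\Pi_1\Pi_0g$. It depends on the even spins only through the kernel $\Pi_1$. Moving $S_x$ to $S_x'$ changes the conditional law of each neighbour by at most $C|S_x-S'_x|$ in total variation. So $\tilde g$ is $a$-Lipschitz with $a=C(\delta(\Pi_0g))^{[1]}$.
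\end{proof}

Fix an integer $k\ge1$. Call a cluster \emph{small} if its diameter is at most $k$, and \emph{large} otherwise. Let $S^{(k)}$ be obtained from $S$ by replacing $S^i_x$ with $|S^i_x|$ whenever $\cl^i_x$ is large. The error is measured by
\[
\theta_k=\E\big[(S^1_0)_-\,\one\{\diam\cl^1_0>k\}\big].
\]
For an $a$-Lipschitz function $g$ put
\[
g_k(X)=\E\big[g(S^{(k)})\mid X\big].
\]
By Proposition~\ref{fkg}, $g_k$ is the average of $g$ over independent uniform signs on the small clusters, with plus signs on the large ones. This defines $g_k$ for every $X$, as a continuous local function.

\begin{theorem}\label{expthm}
For every $\beta>0$, $k\ge1$, $\lambda\in\R$ and every local function $g$ of the spins,
\begin{equation}\label{laplace}
\log\E e^{\lambda(g-\E g)}\le C\theta_k\|\delta g\|_1\,|\lambda|+Ck^{2d}\|\delta g\|_G^2\,\lambda^2 .
\end{equation}
Consequently, for all $t>0$ with $t\ge2C\theta_k\|\delta g\|_1$,
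\begin{equation}\label{tail}
\PP\{|g-\E g|\ge t\}\le2\exp\Big(-\frac{c\,t^2}{k^{2d}\|\delta g\|_G^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{smooth}, \eqref{norm} and the Cauchy--Schwarz inequality, it is enough to prove \eqref{laplace} for an $a$-Lipschitz $g$, with $a$ in place of $\delta g$.

Write $a(\cl)=\sum_{x\in\cl}a_x$. Changing the sign of a cluster $\cl$ changes $g$ by at most $2a(\cl)$. For each $i$, the sum of $a(\cl)^2$ over the small clusters is at most $(k+1)^d\|a\|_2^2$. McDiarmid's inequality, conditionally on $X$, gives
\[
[g(S^{(k)})-g_k]\le Ck^{d/2}\|a\|_2 .
\]
The function $g_k$ is $a_x$-Lipschitz in $\alpha_x$. Opening an edge $xy$ affects only the signs of small clusters containing $x$ or $y$, so it changes $g_k$ by at most $2a^{[k]}_x+2a^{[k]}_y$. By Proposition~\ref{lip} and \eqref{norm} we obtain
\begin{equation}\label{trunc}
[g(S^{(k)})]\le Ck^d\|a\|_G .
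\end{equation}

Next let $M(S)=\sum_xa_x(S^1_x+S^2_x)$. Each component of $S^{(k)}-S$ is non-negative, so
\begin{equation}\label{err}
|g(S)-g(S^{(k)})|\le D:=M(S^{(k)})-M(S),\qquad \E D=4\theta_k\|a\|_1 .
\end{equation}
By \eqref{trunc} applied to $M$, and by Proposition~\ref{GD}, we have $[D]\le Ck^d\|a\|_G$. Finally,
\[
\lambda(g-\E g)\le\lambda\big(g(S^{(k)})-\E g(S^{(k)})\big)+|\lambda|(D-\E D)+2|\lambda|\,\E D .
\]
This proves \eqref{laplace}. The exponential Chebyshev inequality gives \eqref{tail}.
\end{proof}

\subsection{An infrared bound for local observables}

To let $k\to\infty$ we must show that a rare local event couples only weakly to the spin wave. Proposition~\ref{lip} does not see that an event is rare, but the next result does. The use of diagonal reflections to compare different momenta goes back to Aizenman and Duminil-Copin \cite{ADC}, who treated the two-point function of the spin.

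\begin{proposition}\label{IR}
Let $R\ge1$ and let $O$ be a real local function of the spins and edge variables in $B_{R+1}$, invariant under each reflection $x_j\mapsto-x_j$. Let $O_x$ be its translates, and assume that $\Var\sum_{x\in B_n}O_x=o(n^{2d})$. Then, for every finitely supported $f$,
\[
\Var\sum_xf_xO_x\le CR^{5d}\,\Var(O)\,\|f\|_G^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: sums of gradients.} Let $v$ be one of the vectors $e_i$ or $e_i+e_j$, $i\ne j$. Put $z(x)=x\cdot v/(v\cdot v)$, let $\tau$ be the translation by $v$, and let $\nabla_v=\tau-1$.

For $s\in\frac12\Z$ the reflection $\vartheta_s$ in the plane $\{z=s\}$ preserves $\Z^d$, and
\[
\E\big[(\vartheta_sF)^*\,F\big]\ge0
\]
for every local $F$ supported in $\{z>s\}$, where $^*$ denotes complex conjugation. To see this, average over the edge variables and take $\Lambda$ symmetric. If the plane contains sites, no edge crosses it, and the two sides are conditionally independent with the same law. Otherwise use that the kernel $e^{\beta S\cdot S'}$ is positive definite. Then let $\Lambda\uparrow\Z^d$.

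On functions supported in $\{z>0\}$ consider the form $\langle F,F'\rangle=\E[(\vartheta_0F)^*F']$. It satisfies $\langle F,F\rangle\le\|F\|_2^2$. In the associated Hilbert space $\mathcal H$, the translation $\tau$ induces a self-adjoint contraction $T$, see \cite{FILS}. Moreover $T\ge0$, because $\tau^{-1}\vartheta_0=\vartheta_{-1/2}$. Put $\mathcal E(u)=\langle u,(1-T)u\rangle$.

Let $\ell\ge1$ be an integer. Let $F_n$, $n\in\Z$, be local functions, finitely many of them non-zero, with $F_n$ supported in $\{|z-n|<\ell\}$. The functions
\[
u_n=\tau^{\ell-n}F_n,\qquad w_n=\vartheta_0\tau^{-\ell-n}F_n
\]
are supported in $\{z>0\}$. For $n'-n>2\ell$,
\[
\E\big[(\nabla_vF_n)^*\,\nabla_vF_{n'}\big]=\E\big[F_n^*(2-\tau-\tau^{-1})F_{n'}\big]=-\big\langle w_n,\,T^{n'-n-2\ell-1}(1-T)^2u_{n'}\big\rangle .
\]
Since $\sum_{j\ge0}(1-\lambda)\lambda^j\le1$ on $[0,1]$, the spectral theorem shows that convolution with the sequence $((1-T)T^j)_{j\ge0}$ has norm at most one on $\ell^2(\Z;\mathcal H)$. We apply this to the terms with $|n'-n|>2\ell$, keeping a factor $(1-T)^{1/2}$ on each side. For the other terms we use the Cauchy--Schwarz inequality. The result is
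\[
\Big\|\sum_n\nabla_vF_n\Big\|_2^2\le(4\ell+1)\sum_n\|\nabla_vF_n\|_2^2+\sum_n\big(\mathcal E(u_n)+\mathcal E(w_n)\big).
\]
As $\mathcal E(u_n)$ and $\mathcal E(w_n)$ are at most $\|F_n\|_2^2$, we get
\begin{equation}\label{A}
\Big\|\sum_n\nabla_vF_n\Big\|_2^2\le C\ell\sum_n\|F_n\|_2^2 .
\end{equation}

Suppose in addition that $\vartheta_nF_n=F_n$ for all $n$. Then $w_n=u_n$ and $\vartheta_0u_n=\tau^{-2\ell}u_n$. With $\Gamma(j)=\E[F_n^*\tau^jF_n]$ we have $\langle u_n,T^ju_n\rangle=\Gamma(2\ell+j)$. Hence
\[
\mathcal E(u_n)\le\Gamma(0)-\Gamma(2\ell+1)=\tfrac12\|(\tau^{2\ell+1}-1)F_n\|_2^2\le\tfrac12(2\ell+1)^2\|\nabla_vF_n\|_2^2 .
\]
In this case, therefore,
\begin{equation}\label{B}
\Big\|\sum_n\nabla_vF_n\Big\|_2^2\le C\ell^2\sum_n\|\nabla_vF_n\|_2^2 .
\end{equation}

\emph{Step 2: spectral measures.} For a centred local function $Y$, let $\mu_Y$ be the measure on $(\R/2\pi\Z)^d$ with $\|\sum_x f_xY_x\|_2^2=\int|\hat f|^2d\mu_Y$. Then $\mu_{\nabla_vY}=s_v\mu_Y$. Let $dq$ be the normalized Haar measure and put
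\[
A_v\varphi(q)=\frac1{2\pi}\int_0^{2\pi}\varphi(q+tv)\,dt .
\]
If $f^{(j)}$ is the restriction of $f$ to the layer $\{x\cdot v=j\}$, then $\sum_j|\widehat{f^{(j)}}|^2=A_v|\hat f|^2$.

Let $Y$ be supported in $B_{R+d+1}$. Apply \eqref{A} with $\ell=R+d+3$ and $F_n=\sum_{\lfloor z(x)\rfloor=n}f_xY_x$, which involves at most two layers. The functions $|\hat f|^2$ are dense among the non-negative continuous functions. We obtain
\begin{equation}\label{A2}
\int\varphi\,s_v\,d\mu_Y\le CR\int A_v\varphi\,d\mu_Y\qquad(\varphi\ge0).
\end{equation}
This is an inequality between two finite measures, so it holds for all Borel $\varphi\ge0$.

Let $\mu=\mu_{O-\E O}$ and $\nu=s_{e_1}\mu$. For $v=e_1$ and $Y=O-\E O$ the functions $F_n$ have the symmetry required in \eqref{B}. Thus
\begin{equation}\label{B2}
\int\varphi\,d\nu\le K\int A_{e_1}\varphi\,d\nu\qquad(\varphi\ge0),\qquad K=CR^2 .
\end{equation}

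\emph{Step 3: conclusion.} Take $v_1=e_1$ and $v_j=e_1+e_j$ for $2\le j\le d$. Apply \eqref{A2} successively for $j=1,\dots,d$, with $v=v_j$ and $Y=\nabla_{v_{j+1}}\cdots\nabla_{v_d}(O-\E O)$. The $v_j$ span $\R^d$, so $A_{v_d}\cdots A_{v_1}\varphi=\int\varphi\,dq$. This gives
\begin{equation}\label{prod}
s_{v_2}\cdots s_{v_d}\,\nu\le CR^d\Var(O)\,dq .
\end{equation}

Let $E$ be the set of $q$ such that $q_1+q_j$ lies within $\pi/(2dK)$ of $2\pi\Z$ for some $j\ge2$. Then $A_{e_1}\one_E\le1/(2K)$. Outside $E$ each $s_{v_j}$, $j\ge2$, is at least $cR^{-4}$. If $\psi\ge0$ is bounded and does not depend on $q_1$, we use \eqref{B2} on $E$ and \eqref{prod} outside $E$ to get
\[
\int\psi\,d\nu\le\frac12\int\psi\,d\nu+CR^{5d-4}\Var(O)\int\psi\,dq .
\]
Absorb the first term, take $\psi=A_{e_1}\varphi$, and use \eqref{B2} once more. We find
\[
s_{e_1}\mu\le CR^{5d-2}\Var(O)\,dq .
\]
The same holds for every $e_j$. By assumption $\mu(\{0\})=0$. Summing over $j$ proves the proposition.
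\end{proof}

\subsection{Non-uniform control of the clusters: moment inequalities}

Call a site \emph{$i$-bad} if it belongs to a closed edge of $\omega^i$. A \emph{$*$-path} is a sequence of sites with steps of sup norm one. Let $\rho^i_y$ be the supremum of the distances from $y$ reached by $*$-paths of $i$-bad sites starting at $y$, with $\rho_y^i=0$ if $y$ is not $i$-bad. In this subsection we assume that
\begin{equation}\label{hyp}
\PP\{\rho^1_0\ge R\}\le Ce^{-cR^\gamma}\qquad(R\ge1)
\end{equation}
for some $\gamma\in(0,1]$. Constants may also depend on those in \eqref{hyp}.

The \emph{exterior boundary} of a finite connected set $\cl$ consists of the neighbours of $\cl$ lying in the unbounded component of $\Z^d\setminus\cl$. It is $*$-connected \cite{DP,Tim}.

\begin{lemma}\label{geo}
If $\cl$ is a finite cluster of $\omega^i$ and $y$ is in its exterior boundary, then $\cl\subset B(y,\rho^i_y)$. Consequently, under \eqref{hyp},
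\begin{equation}\label{finite}
\PP\{k\le\diam\cl^i_0<\infty\}\le Ce^{-ck^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
All sites of the exterior boundary are $i$-bad, so it lies in $B(y,\rho^i_y)$. Its bounding box contains $\cl$. On the event in \eqref{finite} there is therefore a $y$ with $\rho_y^i\ge\max(|y|,k/2)$. Sum over $y$.
\end{proof}

\begin{theorem}\label{momthm}
Assume that \eqref{hyp} holds and that $\theta_k\to0$. Then, for all $p\ge2$ and every local function $g$ of the spins,
\[
\|g-\E g\|_p\le C\,p^{1/2+4d/\gamma}\,\|\delta g\|_G .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{smooth} we may assume that $g$ is $a$-Lipschitz and prove the bound with $\|a\|_G$. By \eqref{err}, $g(S^{(k)})\to g(S)$ in $L^1$, hence in $L^p$. So it suffices to estimate $g(S^{(k)})$ uniformly in $k$.

\emph{The signs.} Conditionally on $X$, McDiarmid's inequality applies with
\[
\sum_{i}\sum_{\cl\text{ small}}a(\cl)^2\le\sum_{i,x}a_x^2\,|\cl^i_x|\,\one\{|\cl^i_x|<\infty\}.
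\]
By Minkowski's inequality and \eqref{finite}, the $L^{p/2}$ norm of the right side is at most $Cp^{d/\gamma}\|a\|_2^2$. Hence
\begin{equation}\label{signs}
\|g(S^{(k)})-g_k\|_p\le Cp^{1/2+d/(2\gamma)}\|a\|_2 .
\end{equation}

\emph{A dominating function.} Let $N^i_y$ be the number of closed edges of $\omega^i$ at $y$. For $R=1,2,4,\dots$ put
\[
O^{i,R}_y=N^i_y\,\one\{\rho^i_y\ge R\},\qquad \Psi^i_R=\sum_ya^{[2R]}_y\,O^{i,R}_y .
\]
These are non-increasing local functions of $\omega^i$. We claim that $L\pm g_k$ are non-decreasing in $X$, where
\[
L=\sum_xa_x\alpha_x+2\sum_{R\le k+1}\big(\Psi^2_R-\Psi^1_R\big).
\]
This is clear for the variables $\alpha_x$. Now open an edge $xy$ of $\omega^i$. The function $g_k$ changes only if the edge joins two distinct clusters $\cl\ni x$ and $\cl'\ni y$. Call $\cl$ \emph{exposed} if it is finite and $y$ is in its exterior boundary. Define this for $\cl'$ in the same way.

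The signs before and after the opening can be coupled so that they differ only on small exposed clusters. Indeed, large clusters keep the sign plus. If $\cl$ is small and not exposed, then $\cl'$ lies in a bounded component of $\Z^d\setminus\cl$, hence strictly inside the bounding box of $\cl$. In that case $\cl'$ is small and exposed, and $\cl\cup\cl'$ has the same diameter as $\cl$. We may then give the union the sign of $\cl$.

If $\cl$ is small and exposed, Lemma~\ref{geo} gives $\cl\subset B(y,r)$ with $r=\min(\rho^i_y,k+1)\ge1$. Choose the dyadic $R$ with $R\le r<2R$. The cluster $\cl$ contributes at most $2a(\cl)\le2a_y^{[2R]}$ to the change of $g_k$, while $O_y^{i,R}$ decreases by at least one. The same argument applies to $\cl'$ with $x$ in place of $y$. This proves the claim. Lemma~\ref{dom} now gives
\begin{equation}\label{gk}
\|g_k-\E g_k\|_p\le2\|L-\E L\|_p .
\end{equation}

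\emph{Estimate of $L$.} By Proposition~\ref{lip} and \eqref{norm},
\[
\Big[\sum_xa_x\alpha_x\Big]\le C\|a\|_G,\qquad \|\Psi^i_R-\E\Psi^i_R\|_{2p}\le C\sqrt p\,R^{2d}\|a\|_G .
\]
For fixed $R$, the same proposition gives $\Var\sum_{x\in B_n}O^{i,R}_x=O(n^{d+2})$. So Proposition~\ref{IR} applies to $O^{i,R}_0$. By \eqref{hyp} the variance of this function is at most $Ce^{-cR^\gamma}$. Hence
\[
\|\Psi^i_R-\E\Psi^i_R\|_2\le CR^{4d}e^{-cR^\gamma}\|a\|_G .
\]
Interpolate between $L^2$ and $L^{2p}$. The $L^2$ norm enters with the power $1/(p-1)$, so
\[
\|\Psi^i_R-\E\Psi^i_R\|_p\le C\sqrt p\,R^{4d}e^{-cR^\gamma/p}\|a\|_G .
\]
The sum over dyadic $R$ is at most $Cp^{1/2+4d/\gamma}\|a\|_G$. Together with \eqref{signs} and \eqref{gk}, this proves the theorem.
\end{proof}

\section{Examples}

\subsection{The XY model at arbitrary temperature}

\begin{theorem}\label{all}
Let $d\ge3$, $\beta>0$ and $\varepsilon>0$. There is $c_\varepsilon>0$, depending also on $d$ and $\beta$, such that for every non-constant local function $g$ and all $t\ge\varepsilon\|\delta g\|_1$,
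\[
\PP\{|g-\E g|\ge t\}\le2\exp\Big(-\frac{c_\varepsilon t^2}{\|\delta g\|_G^2}\Big).
\]
In particular, if $g$ depends on the spins in $B_n$ and $\delta_xg\le1$ for all $x$, then
\[
\PP\{|g-\E g|\ge\varepsilon|B_n|\}\le2\exp(-c'_\varepsilon n^{d-2}).
\]
\end{theorem}

\begin{proof}
By the next proposition we can choose $k$ with $2C\theta_k\le\varepsilon$ in \eqref{tail}. The second statement follows from \eqref{tail} and \eqref{norm}.
\end{proof}

\begin{proposition}\label{theta}
For every $\beta>0$, almost surely no infinite cluster of $\omega^1$ has a negative sign. Hence $\theta_k\to0$.
\end{proposition}

\begin{proof}
We first check that there are at most two infinite negative clusters, by the argument of Burton and Keane \cite{BK}. Suppose not. Then there is a box $B$ such that, with positive probability, at least three infinite negative clusters of the restriction of $\omega^1$ to $B^c$ are adjacent to $B$. Condition on the spins outside $B$ and the edges not meeting $B$. With positive conditional probability, $S^1<0$ on $B$ and every edge meeting $B$ with two negative endpoints is open. Then $B$ lies in one cluster, and removing $B$ splits this cluster into at least three infinite parts.

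By stationarity, the expected number of such boxes in a tiling of $B_n$ by translates of $B$ is of order $n^d$. But their number is always $O(n^{d-1})$ \cite{BK}. This is a contradiction.

Now put
\[
Q_n=\sum_{x,y\in B_n}(S^1_x)_-(S^1_y)_-\,\one\{\cl^1_x=\cl^1_y\}.
\]
Under $\PP_\Lambda$ and given $X$, the clusters reaching $\Lambda^c$ are positive and the others have independent uniform signs. Hence
\[
\E_\Lambda[Q_n\mid X]=\tfrac12\Var_\Lambda\Big(\sum_{x\in B_n}S^1_x\,\Big|\,X\Big).
\]
The function $Q_n$ is lower semicontinuous. Letting $\Lambda\uparrow\Z^d$ and using Proposition~\ref{GD}, we get
\[
\E Q_n\le\tfrac12\Var\sum_{x\in B_n}S^1_x\le Cn^{d+2}.
\]
Let $W_n=\sum_{x\in B_n}(S_x^1)_-\one\{|\cl^1_x|=\infty\}$. At most two clusters contribute to $W_n$, so $W_n^2\le2Q_n$. Also $\E W_n=|B_n|\lim_k\theta_k$. Since $d+2<2d$, the limit is zero. As $S^1_0\ne0$ almost surely, the proposition follows.
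\end{proof}

\subsection{The low-temperature XY model}

\begin{theorem}\label{low}
Let $d\ge3$. There is $\beta_0=\beta_0(d)$ such that, for all $\beta\ge\beta_0$ and every non-constant local function $g$, the following inequalities hold.
\begin{itemize}
\item We have
\[
\Var g\le C\sum_{x,y}\delta_xg\;G(x-y)\;\delta_yg,
\]
and more generally $\|g-\E g\|_p\le Cp^{14d}\|\delta g\|_G$ for all $p\ge2$. Consequently, with $\varrho=1/(14d)$ and for all $t>0$,
\[
\PP\{|g-\E g|\ge t\}\le C\exp\Big(-c\,\frac{t^\varrho}{\|\delta g\|_G^\varrho}\Big).
\]
\item For all $t>0$,
\[
\PP\{|g-\E g|\ge t\}\le2\exp\Big(-\frac{c\,t^2}{\|\delta g\|_G^2\,\log^{7d}(2+\|\delta g\|_1/t)}\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{peierls} below, \eqref{hyp} holds with $\gamma=\log_{10}2>0.3$. The moment bounds follow from Theorem~\ref{momthm} and Proposition~\ref{theta}. The stretched-exponential bound follows from Markov's inequality, with $p$ a small multiple of $(t/\|\delta g\|_G)^\varrho$.

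Proposition~\ref{theta} and \eqref{finite} give $\theta_k\le Ce^{-ck^\gamma}$. So \eqref{tail} applies with some $k\le C\log^{1/\gamma}(2+\|\delta g\|_1/t)$. This is the last inequality.
\end{proof}

\begin{proposition}\label{peierls}
For $\beta\ge\beta_0(d)$, the estimate \eqref{hyp} holds with $\gamma=\log_{10}2$.
\end{proposition}

\begin{proof}
We use the multiscale scheme of \cite{RS,Rat}, with Proposition~\ref{GD} as input. In this proof, constants depend only on $d$.

Let $\ell_n=10^n$. For $x\in\ell_n\Z^d$, let $A_n(x)$ be the event that some $*$-path of $1$-bad sites meets both $B(x,\ell_n)$ and the sphere $\{|y-x|=2\ell_n\}$. If $A_{n+1}(x)$ occurs, the path meets the spheres of radii $\ell_{n+1}$ and $2\ell_{n+1}$ around $x$. So there are $x',x''\in\ell_n\Z^d$, one on each sphere, for which $A_n(x')$ and $A_n(x'')$ occur. There are at most $41^{2d}$ choices for this pair.

Iterate down to level $0$. All descendants of a point of level $j$ lie within $\frac{20}9\ell_j$ of it. Hence the descendants of two siblings of level $j$ are at distance more than $5\ell_j$ from each other. Finally, $A_0(y)$ implies that some edge in $B(y,2)$ is closed.

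It follows that on $A_n(0)$ all edges of some set $\mathcal T$ are closed. Here $\mathcal T$ belongs to a deterministic family of at most $K^{2^n}$ sets, with $K=d\,5^d\,41^{2d}$, and consists of $2^n$ disjoint edges. Its set $V$ of endpoints satisfies
\[
\|\one_V\|_G^2\le C|V|\Big(1+\sum_{j\ge0}2^j\,10^{-j(d-2)}\Big)\le C2^n .
\]

Put $\eta_x=1-S_x\cdot\uu\ge0$. If $\eta_x\le1/50$, then $|S_x-\uu|\le1/5$, and so $S^1_x\ge1/2$. Therefore, for $0\le t\le\beta/2$,
\[
\PP\{\omega^1_{xy}=0\mid S\}\le\exp\big(-t+50t(\eta_x+\eta_y)\big).
\]
Indeed, either the left side is at most $e^{-\beta/2}$ or the right side is at least one. By conditional independence and Proposition~\ref{GD},
\[
\PP\{\text{all edges of }\mathcal T\text{ are closed}\}\le\exp\Big(2^n\big(-t+100t(1-m)+Ct^2/\beta\big)\Big).
\]
Take $t=2(1+\log K)$. Since $1-m\le2G(0)/\beta$, the exponent is at most $-2^nt/2$ for large $\beta$. Thus $\PP(A_n(0))\le\exp(-2^n)$. As $\rho_0^1\ge2\ell_n$ implies $A_n(0)$, the proposition follows.
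\end{proof}

\begin{remark}
By the Hardy--Littlewood--Sobolev inequality, $\|\delta g\|_G\le C\|\delta g\|_{2d/(d+2)}$. So the moment inequalities proved in \cite{CCKR} for the Ising model hold for the XY model with $\ell^2$ replaced by $\ell^{2d/(d+2)}$.

As an illustration, let $A$ be a compact set of configurations in $B_n$ with $\PP(A)\ge1/2$. Let $g$ be the least number of spins one must change to enter $A$. Then $\delta_xg\le 1$, and $(\E g)^2\le2\Var g\le Cn^{d+2}$ at low temperature. A typical configuration can thus be brought into $A$ by changing $O(n^{(d+2)/2})$ spins.
\end{remark}

\subsection{Lower bounds}

Classical spin-wave arguments, see \cite{Mer}, show that the orders above are the correct ones.

\begin{proposition}\label{opt}
Assume $m>0$.
\begin{itemize}
\item For every finitely supported $a\ge0$, the function $g=\frac12\sum_x a_xS_x\cdot\nn$ has $\delta g=a$ and
\[
\Var g\ge\frac{m^2}{4\beta}\|a\|_G^2 .
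\]
\item The function $g=\frac12\sum_{x\in B_n}S_x\cdot\uu$ has $\delta g=\one_{B_n}$ and $\E g=\frac m2|B_n|$. For large $n$,
\[
\PP\{g\le0\}\ge\exp(-Cn^{d-2}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Write $S_x=\uu\cos\phi_x+\nn\sin\phi_x$ and $H=-\beta\sum_{xy}\cos(\phi_x-\phi_y)$. For finitely supported $f$, put $\mathcal D(f)=\sum_{xy}(f_x-f_y)^2$ and $\partial=\sum_xf_x\,\partial/\partial\phi_x$.

For the first function $g$, integration by parts gives
\[
\frac m2\sum_xa_xf_x=\E\,\partial g=\E[g\,\partial H],\qquad \E(\partial H)^2=\E\,\partial^2H\le\beta\mathcal D(f).
\]
Now use $\E g=0$, the Cauchy--Schwarz inequality, and $\sup_f(\sum_x a_xf_x)^2/\mathcal D(f)=\|a\|_G^2$.

For the second function, choose $f=\pi$ on $B_n$ with $\mathcal D(f)\le Cn^{d-2}$. Let $\mathbb Q$ be the law of $\phi+f$. Since $\E\sin(\phi_x-\phi_y)=0$, its relative entropy with respect to $\PP$ is
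\[
\E[H(\phi+f)-H(\phi)]\le\tfrac\beta2\mathcal D(f).
\]
By Proposition~\ref{GD}, $\mathbb Q\{g\le0\}=\PP\{g\ge0\}\ge1/2$ for large $n$. The entropy inequality then gives $\PP\{g\le0\}\ge\frac14e^{-\beta\mathcal D(f)}$.
\end{proof}

\begin{remark}
We have not removed the logarithm from the Gaussian tail in Theorem~\ref{low}, and we have not optimized the exponents $14d$ and $7d$. The sharp variance bound is proved only for $\beta\ge\beta_0$. By Theorem~\ref{expthm}, the Gaussian bound with a logarithmic factor holds at any temperature where $\theta_k$ decays like a stretched exponential, but we do not prove this decay in the whole ordered phase. Spins with three or more components are not covered.
\end{remark}

\end{document}
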